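\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbf B}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tg}{\widetilde g}
\DeclareMathOperator{\diver}{div}

\title[Minimal three-folds of finite $\delta$-index]
{Minimal three-folds of finite $\delta$-index\\ below the catenoid threshold}
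\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C21, 53C42, 58J50}
\keywords{Minimal submanifold, Bernstein theorem, delta-stability,
total curvature, Veronese surface, mu-bubble}

\begin{document}
\begin{abstract}
We show that a complete oriented minimal three-fold in $\R^N$ with finite
second Betti number and finite $\delta$-index has finite total curvature
whenever $\delta>3/16$. The codimension is arbitrary, and nothing is assumed
about properness, volume or curvature. The constant is optimal for $N\geq6$,
the obstruction being the Veronese cone. For hypersurfaces, $\delta>1/6$ is
enough. For $\delta>1/3$ the topological hypothesis can be dropped, and we
obtain the sharp $\delta$-stable Bernstein theorem for three-folds in every
codimension. In place of curvature estimates based on Simons' inequality, the
proof uses a three-dimensional Choi--Schoen theorem at the level of the $L^2$
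norm of the second fundamental form.
\end{abstract}
\maketitle

\section{Introduction}

Consider a minimal immersion $X:M^3\to\R^N$, $N\geq4$, of a connected oriented
three-manifold without boundary. Its second fundamental form satisfies
$|A|^2=-\Scal$. Given $\delta>0$, define
\[
 Q_\delta(f)=\int_M\bigl(|\nabla f|^2-\delta|A|^2f^2\bigr),
 \qquad f\in C_c^\infty(M).
\]
The immersion is \emph{$\delta$-stable} when $Q_\delta\geq0$, and its
\emph{$\delta$-index} $\ind_\delta(M)$ is the index of $Q_\delta$. For $N=4$ and
$\delta=1$ these are the usual stability and Morse index. In higher codimension
the case $\delta=1$ is known as super stability.

Chodosh--Li \cite{CL} showed that complete two-sided stable minimal
hypersurfaces in $\R^4$ are flat, and that finite Morse index there amounts to
finite total curvature. The stable Bernstein problem has since been settled up
to $\R^7$ \cite{CLMS,Mazet,HLW7}. One may ask how much of the stability
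inequality such theorems need. For surfaces, Kawai \cite{Kawai} obtained
flatness from $\delta>1/8$. For hypersurfaces of $\R^4$, Ranieri \cite{Ran},
building on Hong--Li--Wang \cite{HLW} and Florit-Simon \cite{FS}, proved that
$\delta$-stability gives flatness for $\delta>1/3$, and that finite
$\delta$-index gives finite total curvature for $\delta>4/9$. In higher
codimension, Wang \cite{Wang} proved that finite super index allows only
finitely many ends, and that super stable submanifolds of finite total
curvature are flat. Special Lagrangian submanifolds are studied in \cite{Li}.

The coefficient $1/3$ is a barrier for these arguments. The catenoid is
$1/3$-stable \cite{TZ}, so stability alone gives no curvature estimate at or
below it. Moreover, Simons' inequality can be combined with $\delta$-stability
in the usual way only for $\delta>1/3$, and in higher codimension only for
$\delta>1/2$. We show that, once the second Betti number
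$b_2(M)=\dim H_2(M;\R)$ is finite, the finite index theorem continues well below
this barrier. Put
\[
 \delta_4=\frac16,\qquad \delta_N=\frac3{16}\quad(N\geq5).
\]

\begin{theorem}\label{thm:main}
Suppose that $X:M^3\to\R^N$ is complete, that $b_2(M)<\infty$, and that
$\delta>\delta_N$. The following are equivalent:
\begin{enumerate}
 \item[i)] $\ind_\delta(M)<\infty$;
 \item[ii)] $\ind_\tau(M)<\infty$ for all $\tau>0$;
 \item[iii)] $\int_M|A|^3<\infty$.
\end{enumerate}
When they hold, $X$ is proper, has cubic volume growth, and $|X||A|\to0$ at
infinity. If in addition $M$ has one end, as it does when $b_2(M)=0$, then
$A\equiv0$.
\end{theorem}

For $N\geq6$ the number $3/16$ cannot be lowered. There is a complete minimal
$\Sph^2\times\R$ in $\R^6$, asymptotic to the cone over the Veronese surface,
which has infinite total curvature and finite $\delta$-index for every
$\delta<3/16$.

Above the catenoid threshold the topology takes care of itself.

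\begin{theorem}\label{thm:third}
Suppose that $X:M^3\to\R^N$ is complete and $\delta>1/3$. Then
$\ind_\delta(M)<\infty$ if and only if $\int_M|A|^3<\infty$. If $X$ is
$\delta$-stable, then $A\equiv0$.
\end{theorem}

The last assertion is sharp for every $N$ because of the catenoid; for $N=4$ it
is \cite[Theorem~1.1]{Ran}. There is also a local statement.

\begin{corollary}\label{cor:local}
Let $X:M^3\to\R^N$ be $\delta$-stable, not necessarily complete. Assume either
that $\delta>1/3$, or that $\delta>\delta_N$ and $b_2(M)=0$. If the intrinsic
ball $B_R(p)$ has compact closure, then $|A|(p)\leq C(N,\delta)/R$.
\end{corollary}

These results come from a description of the ends which, under cubic volume
growth, is valid for every positive coefficient.

\begin{theorem}\label{thm:ends}
Suppose that $X:M^3\to\R^N$ is complete, $b_2(M)<\infty$, and
$\ind_\delta(M)<\infty$ for some $\delta>0$. Assume that $\delta>1/6$ or that
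$M$ has cubic volume growth. Then $X$ is proper, has cubic volume growth, and
$|X||A|$ is bounded. There are finitely many ends, each diffeomorphic to
$\Gamma\times(0,\infty)$ for a closed oriented surface $\Gamma$. Along a
subsequence of any sequence $R_j\to\infty$, the rescalings $X/R_j$ of this end
converge smoothly away from the origin to the cone over a minimal immersion
$\Gamma\to\Sph^{N-1}$, and this immersion satisfies
\begin{equation}\label{eq:link}
 (8\delta-1)\Area(\Gamma)\leq16\pi\delta\,\chi(\Gamma).
\end{equation}
\end{theorem}

As a consequence, for $N=4$ and cubic volume growth, Theorem~\ref{thm:main}
holds for all $\delta>1/8$, and this constant is optimal. We do not know whether
the growth hypothesis can be removed when $N=4$ and $1/8<\delta\leq1/6$. Our
methods are three-dimensional and say nothing about higher-dimensional $M$.

The main new tool is Proposition~\ref{prop:epsilon}. Where every closed surface
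of $M$ bounds, smallness of $r^{-1}\int|A|^2$ over a ball of radius $r$ gives a
pointwise curvature bound. No stability or volume bound enters. This is an
analogue of the theorem of Choi--Schoen \cite{CS} for surfaces, and small
catenoids show that it needs the topological condition. The proof applies
Gauss--Bonnet to a randomly chosen spherical slice. A capacity argument then
shows that any positive $\delta$ prevents curvature from concentrating in a
blow-down. For a different use of finite $b_2$ for hypersurfaces of $\R^4$, see
\cite{AM}.

Our volume estimate follows the $\mu$-bubble method of Chodosh--Li \cite{CLA},
as adapted in \cite{HLW}, and takes from \cite{Ran} the idea of counting
boundary components by homology. Where \cite{Ran} uses the square of a positive
supersolution as a weight, we use powers up to three. The coefficient $1/6$ is
known as the limit of such arguments from the spectral band inequalities of
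\cite{HKKZ,Xu}.

We write $\B_r(x)$ for Euclidean balls and $B_r(p)$ for intrinsic ones, and we
always integrate on the abstract manifold. Cubic volume growth means
$\Vol B_R(p)\leq CR^3$. For complete minimal immersions of any codimension this
implies properness and $\Vol X^{-1}(\B_R(0))\leq C'R^3$ \cite[Theorem~1.1]{FS}.
The Michael--Simon inequality \cite{MS} gives
\begin{equation}\label{eq:MS}
 \Vol(D)\leq C\Area(\partial D)^{3/2},\qquad
 \|f\|_{L^6}\leq C\|\nabla f\|_{L^2},\qquad
 \Vol B_r(p)\geq cr^3
\end{equation}
for compact domains, compactly supported functions, and relatively compact
balls. Recall also that finite $\delta$-index implies $\delta$-stability outside
a compact set, since otherwise there would be infinitely many negative
directions with disjoint supports.

Section~2 contains the $L^2$ curvature estimate. Section~3 proves
Theorem~\ref{thm:ends}. The remaining statements and the examples are in
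Section~4.

\section{Homology and a local curvature estimate}

We begin with two topological facts. The first is \cite[Lemma~3.2]{Ran}. It
shows in particular that $M$ has at most $b_2(M)+1$ ends.

\begin{lemma}\label{lem:topology}
Assume that $b_2(M)<\infty$.
\begin{enumerate}
\item[(a)] If $\Omega\subset M$ is a compact connected smooth domain and no
component of $M\setminus\Omega$ is relatively compact, then $\partial\Omega$ has
at most $b_2(M)+1$ components.
\item[(b)] There is $R_0$ such that, if $|z|\geq R_0$, every closed connected
oriented surface $\Gamma$ embedded in $X^{-1}(\B_{|z|/4}(z))$ bounds a compact
domain of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use finite simplicial $3$-chains in a suitable triangulation. The
multiplicity of such a chain is locally constant off the support of its
boundary, and vanishes outside a compact set.

In (a), a chain with boundary in $\partial\Omega$ is therefore a multiple of
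$\Omega$. So the components of $\partial\Omega$ satisfy just one linear relation
in $H_2(M;\R)$.

For (b), take a compact smooth domain $K$ such that $H_2(K;\R)\to H_2(M;\R)$ is
onto, and choose $R_0$ with $X(K)\subset\B_{R_0/4}(0)$. Some chain has boundary
$\Gamma-\gamma$, with $\gamma$ supported in $K$. Its multiplicity jumps by one
across $\Gamma$. Hence $M\setminus(K\cup\Gamma)$ has a relatively compact
component $D$ adjacent to exactly one side of $\Gamma$. Let $e=z/|z|$, and set
\[
 W=X-z/2,\qquad q=|W|^2-3\langle W,e\rangle^2 .
\]
Then $\Delta q=6-6|e^T|^2\geq0$. On $K\cup\Gamma$ we have
$|\langle W,e\rangle|>|z|/4>|W-\langle W,e\rangle e|$, and so $q<0$. By the
maximum principle $q<0$ on $\overline D$, and $\langle W,e\rangle$ has no zero
there. This function is positive on $\Gamma$ and negative on $K$. Thus
$\overline D$ misses $K$, and $\partial D=\Gamma$.
\end{proof}

Call a Euclidean ball $\B$ \emph{admissible} if $X:X^{-1}(\B)\to\B$ is proper
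and every closed connected oriented surface embedded in $X^{-1}(\B)$ bounds a
compact domain of $M$. In an admissible ball, a single good slice controls the
curvature inside it.

\begin{lemma}\label{lem:slice}
There are $\eta\in(0,1/4)$ and $C$, depending only on $N$, with the following
property. Let $\overline{\B_s(z)}$ lie in an admissible ball, let $s$ be a
regular value of $|X-z|$, and put $t=\bigl|\nabla|X-z|\bigr|$. If
\begin{equation}\label{eq:slice}
 \int_{\{|X-z|=s\}}\frac{\bigl(|A|^2-\eta^2s^{-2}\bigr)_+}{t^2}\leq\eta^2,
\end{equation}
then $|A|\leq C/s$ on $X^{-1}(\B_{\eta s}(z))$.
\end{lemma}

\begin{proof}
Rescale so that $s=1$. Given $p$ with $|X(p)-z|<\eta$, let $D$ be the component
of $\{|X-z|\leq1\}$ containing $p$. It is compact, and it has nonempty boundary
because $\Delta|X-z|^2=6$. Let $\Gamma$ be a component of $\partial D$.

The Hessian of $\frac12|X-z|^2$ is $g+\langle A,X-z\rangle$. The shape operator
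of $\Gamma$ in $M$ is therefore $(I+E)/t$, where $|E|\leq|A|$. We have
\[
 \det(I+E)\geq1-\sqrt2\,|E|-\tfrac12|E|^2\geq1-\eta-\eta^{-1}|A|^2 .
\]
The sectional curvatures of $M$ are at least $-|A|^2/2$, and $t\leq1$. By the
Gauss equation,
\[
 K_\Gamma\geq\frac{1-\eta}{t^2}-\frac{2|A|^2}{\eta t^2}
 \geq1-3\eta-\frac{2(|A|^2-\eta^2)_+}{\eta t^2}.
\]
Since $\int_\Gamma K_\Gamma\leq4\pi$, hypothesis \eqref{eq:slice} gives
$(1-3\eta)\Area(\Gamma)\leq4\pi+2\eta$.

By admissibility $\Gamma$ bounds a compact connected domain $D'$. The maximum
principle gives $|X-z|<1$ in its interior. Hence $D'$ is open and closed in
$\{|X-z|\leq1\}$, so $D'=D$ and $\partial D=\Gamma$. Integrating
$\Delta|X-z|^2=6$ over $D$, we find
\[
 \Vol(D)\leq\frac13\Area(\Gamma)\leq\frac{4\pi+2\eta}{3(1-3\eta)}.
\]
The immersion of $D$ defines a stationary integral varifold in
$\B_{1-\eta}(X(p))$. Its support contains the center, and the upper bound just
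obtained for its density ratio tends to one as $\eta\to0$. For small $\eta$,
Allard's theorem \cite{Allard} and elliptic estimates show that near $X(p)$ its
support is a graph with uniform $C^2$ bounds. Thus $|A|(p)\leq C$.
\end{proof}

\begin{proposition}\label{prop:epsilon}
There are $\varepsilon>0$ and $C$, depending only on $N$, such that for every
admissible ball $\B_r(x)$,
\[
 \int_{X^{-1}(\B_r(x))}|A|^2\leq\varepsilon r
 \quad\Longrightarrow\quad
 |A|\leq\frac Cr\ \text{ on }X^{-1}(\B_{r/2}(x)).
\]
\end{proposition}

\begin{proof}
We may take $r=4$. Let $X(p)\in\B_2(x)$, and translate so that $X(p)=0$. For
$z\in\B_\eta(0)$ we have $t=|(X-z)^T|/|X-z|$, and the coarea formula gives
\[
 \int_1^{3/2}\int_{\{|X-z|=s\}}\frac{|A|^2}{t^2}\,ds
 \leq\frac32\int_{X^{-1}(\B_2(0))}\frac{|A|^2}{|(X-z)^T|}.
\]
Let $z$ be uniformly distributed in $\B_\eta(0)$. Its projection to a fixed
three-plane has density at most $C\eta^{-3}$ and lies in a ball of radius
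$\eta$. So at each point of $M$ the mean of $|(X-z)^T|^{-1}$ is at most
$C/\eta$. By Fubini's and Sard's theorems there are $z\in\B_\eta(0)$ and a
regular value $s\in[1,3/2]$ for which the inner integral is at most
$C\varepsilon/\eta$. For small $\varepsilon$, Lemma~\ref{lem:slice} applies and
bounds $|A|(p)$.
\end{proof}

\section{Volume growth and conical ends}

Throughout this section $X$ is complete. After a translation $0\notin X(M)$, and
we write $r=|X|$.

\begin{proposition}\label{prop:volume}
If $b_2(M)<\infty$ and $X$ is $\delta$-stable outside a compact set for some
$\delta>1/6$, then $M$ has cubic volume growth.
\end{proposition}

\begin{proof}
Outside a large compact set $K$ there is $w>0$ with $\Delta w+\delta|A|^2w=0$
\cite{FCS}. Set $\tg=r^{-2}g$, $u=r^{1/2}w$, and $\sigma=|\nabla r|_g^2\leq1$.
From $r^2\Delta\log r=3-2\sigma$ and the transformation laws of scalar curvature
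and of the conformal Laplacian, we obtain
\[
 \Scal_{\tg}=-r^2|A|^2+12-10\sigma,\qquad
 V:=-\frac{\Delta_{\tg}u}{u}=\delta r^2|A|^2-\frac32+\frac54\sigma .
\]
Let $k=1/(2\delta)$, so that $0<k<3$. The terms in $|A|^2$ cancel in the
combination
\begin{equation}\label{eq:positive}
 kV+\frac12\Scal_{\tg}=(4-k)\Bigl(\frac32-\frac54\sigma\Bigr)\geq\frac14 .
\end{equation}
Put $c=(3-k)/(4-k)>0$, $\lambda=(8c)^{-1/2}$, and $L=16\pi\lambda$.

Fix $p\in M$. Choose a smooth function $\rho$ with $|\nabla\rho|_g\leq2$ which
differs from $d_M(p,\cdot)+r(p)+2$ by at most one. Then $\rho\geq r$. The
function $\tau=\log\rho$ is proper and satisfies $|d\tau|_{\tg}\leq2$. For large
$R$ take regular values of $\tau$ with
\[
 \log2R<a<\log2R+1,\qquad a+L<a'<a+L+1 .
\]
Then $K\cup B_R(p)\subset\{\tau<a\}$, and $r\leq2e^{L+2}R$ on the compact band
$\{a\leq\tau\leq a'\}$. In the interior of the band define
$h=\lambda\cot\bigl(\pi(\tau-a)/(a'-a)\bigr)$. Our constants were chosen so that
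\begin{equation}\label{eq:h}
 |dh|_{\tg}\leq\frac18+ch^2 .
\end{equation}

Until \eqref{eq:area} all quantities refer to $\tg$. Let $E_0$ be an
intermediate regular sublevel set of $\tau$. Minimize
\[
 \int_{\partial^*E}u^k-\int(\chi_E-\chi_{E_0})\,hu^k
\]
among sets $E$ of finite perimeter that agree with $E_0$ outside a compact
subset of the open band. Since $h\to+\infty$ on $\{\tau=a\}$ and $h\to-\infty$
on $\{\tau=a'\}$, a minimizer exists, and its boundary is a smooth closed
surface in the open band. See \cite[Section~3]{CLsoap}, and the proof of
\cite[Proposition~3.3]{Ran} for disconnected bands.

Let $\Sigma$ be a component of $\partial E$, with outer normal $\nu$, second
fundamental form $B$, and mean curvature $H$. Write $v=\log u$. The first
variation says that $H+kv_\nu=h$, and the second that
\[
 \int_\Sigma u^k\Bigl(|\nabla_\Sigma\psi|^2-
 \bigl(|B|^2+\Ric(\nu,\nu)-k\Hess v(\nu,\nu)+h_\nu\bigr)\psi^2\Bigr)\geq0 .
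\]
We take $\psi=u^{-k/2}$ and insert
\begin{align*}
 -\Hess v(\nu,\nu)&=V+|\nabla_\Sigma v|^2+v_\nu^2+\Delta_\Sigma v+Hv_\nu,\\
 |B|^2+\Ric(\nu,\nu)&=\tfrac12\Scal-K_\Sigma+\tfrac12|B|^2+\tfrac12H^2
 \geq\tfrac12\Scal-K_\Sigma+\tfrac34H^2 .
\end{align*}
The result is
\[
 \int_\Sigma K_\Sigma\geq\int_\Sigma\Bigl(kV+\tfrac12\Scal
 +\bigl(k-\tfrac{k^2}4\bigr)|\nabla_\Sigma v|^2
 +\tfrac34H^2+kHv_\nu+kv_\nu^2+h_\nu\Bigr).
\]
The normal terms satisfy the identity
\[
 \frac34H^2+kHv_\nu+kv_\nu^2
 =c\,(H+kv_\nu)^2+\frac{k}{4-k}\Bigl(\frac H2+(k-2)v_\nu\Bigr)^2,
\]
so they contribute at least $ch^2$. By \eqref{eq:positive} and \eqref{eq:h} the
whole integrand is at least $1/8$. Gauss--Bonnet now gives
\begin{equation}\label{eq:area}
 \Area_{\tg}(\Sigma)\leq32\pi,\qquad\text{and hence}\qquad
 \Area_g(\Sigma)\leq CR^2 .
\end{equation}

Take the component of $\overline E$ containing $B_R(p)$, and add to it the
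relatively compact components of its complement. The boundary of the resulting
domain $\Omega$ consists of components of $\partial E$, and there are at most
$b_2(M)+1$ of them by Lemma~\ref{lem:topology}(a). From \eqref{eq:MS} and
\eqref{eq:area} we conclude that $\Vol B_R(p)\leq\Vol\Omega\leq CR^3$.
\end{proof}

In the next statement the size of $\delta$ plays no role.

\begin{proposition}\label{prop:decay}
Suppose that $M$ has cubic volume growth, that $b_2(M)<\infty$, and that $X$ is
$\delta$-stable outside a compact set for some $\delta>0$. Then $|X||A|$ is
bounded.
\end{proposition}

\begin{proof}
If not, there are $p_j\to\infty$ with $R_j|A|(p_j)\to\infty$, where
$R_j=|X(p_j)|$. Since $X$ is proper, $R_j\to\infty$. Let $X_j=X/R_j$; integrals
involving $X_j$ are taken in its induced metric. By the monotonicity formula
there is $\Lambda$ with
\begin{equation}\label{eq:ratios}
 \Vol X_j^{-1}(\B_s(x))\leq\Lambda s^3\qquad\text{for all }j,\ x,\ s.
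\end{equation}
After passing to a subsequence, $X_j(p_j)\to x_0\in\Sph^{N-1}$, and the
varifolds of $X_j$ converge to a stationary cone $\mathcal C$. Stability and
\eqref{eq:ratios} show that the measures $\nu_j=(X_j)_*(|A_j|^2d\mu_j)$ are
locally bounded on $\R^N\setminus\{0\}$. We may assume that they converge there
to a Radon measure $\nu$. With $\varepsilon$ as in
Proposition~\ref{prop:epsilon}, let
\[
 Z=\bigl\{x\neq0:\ \nu\bigl(\overline{\B_s(x)}\bigr)\geq\varepsilon s
 \ \text{ for all }0<s<|x|/4\bigr\}.
\]
This set is closed in $\R^N\setminus\{0\}$. By Lemma~\ref{lem:topology}(b), the
balls in its definition are admissible for $X_j$ when $j$ is large.
Proposition~\ref{prop:epsilon} then shows that $|A_j|$ is uniformly bounded over
a neighborhood of each point outside $Z\cup\{0\}$.

We claim that $\HH^1(Z)=0$. Let $F\subset Z$ be compact. The Vitali covering
lemma gives
\begin{equation}\label{eq:vitali}
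 \HH^1(F)\leq C\varepsilon^{-1}\nu(F)<\infty .
\end{equation}
Given an open set $U$ with $F\subset U\Subset\R^N\setminus\{0\}$, cover $F$ by
finitely many balls $\B_{s_i}(x_i)$ such that
$\overline{\B_{2s_i}(x_i)}\subset U$ and $\sum s_i\leq2\HH^1(F)+1$. Let $\phi$
be the maximum of the piecewise linear radial cutoffs between these balls and
their doubles. Then $\phi=1$ near $F$, $\supp\phi\subset U$, and by
\eqref{eq:ratios}
\[
 \int|\nabla(\phi\circ X_j)|^2\leq8\Lambda\sum s_i\leq C_F,
\]
where $C_F$ depends on neither $j$ nor $U$. Choose such functions
$\phi_1,\dots,\phi_m$, each supported in the interior of the set where the
previous one equals one. Their gradients have disjoint supports. Applying
stability to their average and letting $j\to\infty$, we get
$\delta\nu(F)\leq C_F/m$. Thus $\nu(F)=0$, and the claim follows from
\eqref{eq:vitali}.

In particular the ray through $x_0$ contains a nonzero point outside $Z$. Near
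that point the curvature and volume bounds give smooth subsequential convergence
to finitely many graphs. Since $\mathcal C$ is invariant under dilations, there
are $s_0\in(0,1/4)$ and $C_0$ such that $\supp\mathcal C\cap\B_{s_0}(x_0)$ is
covered by finitely many compact smooth three-dimensional sheets with
$|A|\leq C_0$. It follows that
\begin{equation}\label{eq:offZ}
 \limsup_{j\to\infty}\ \sup_{X_j^{-1}(F)}|A_j|\leq C_0
 \qquad\text{for every compact }F\subset\B_{s_0}(x_0)\setminus Z.
\end{equation}
Otherwise a subsequence would produce a smooth three-disc in
$\supp\mathcal C\cap\B_{s_0}(x_0)$ on which $|A|>C_0$. By Baire's theorem an
open part of this disc would lie in one of the sheets, which is absurd.

Using $\HH^1(Z)=0$ once more, choose $s<s_0$ with $2s(C_0+1)\leq\eta$ and
$\partial\B_s(x_0)\cap Z=\emptyset$. Take regular values $s_j\to s$ of
$|X_j-x_0|$. For large $j$, \eqref{eq:offZ} gives $|A_j|\leq\eta/s_j$ on
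$\{|X_j-x_0|=s_j\}$, so the integral in \eqref{eq:slice} vanishes.
Lemma~\ref{lem:slice} bounds $|A_j|(p_j)=R_j|A|(p_j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
By Propositions~\ref{prop:volume} and~\ref{prop:decay}, $X$ is proper, has cubic
volume growth, and satisfies $|A|\leq C/r$. Elliptic estimates give
$|\nabla^mA|\leq C_mr^{-m-1}$. The monotonicity formula gives
$\int_{\{r\geq1\}}|X^\perp|^2r^{-5}<\infty$. The map $X^\perp/r$ has derivative
$O(1/r)$, so the lower volume bound in \eqref{eq:MS} forces $X^\perp/r\to0$ at
infinity. By interpolation, its scale-invariant derivatives tend to zero as
well.

Thus $r$ has no critical points outside a compact set, and the flow of
$\nabla r/|\nabla r|^2$ identifies each of the finitely many ends with a product
$\Gamma\times(0,\infty)$. The rescaled level surfaces $\{r=R_j\}$ of this end
lie in $\Sph^{N-1}$ and have bounded area and bounded curvature derivatives of
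all orders. After reparametrization, a subsequence converges smoothly to an
immersion $Y:\Gamma\to\Sph^{N-1}$ \cite{Breuning}. The rescaled flow lines
converge to rays. Hence the rescaled end converges smoothly to the cone over
$Y$, and $Y$ is minimal.

The stability inequality passes to this cone. On radial test functions it reads
\[
 \delta\int_\Gamma|A_Y|^2\int_0^\infty f^2\,dr
 \leq\Area(\Gamma)\int_0^\infty r^2(f')^2\,dr,
 \qquad f\in C_c^\infty(0,\infty).
\]
The infimum of $\int r^2(f')^2/\int f^2$ is $1/4$, so
$4\delta\int_\Gamma|A_Y|^2\leq\Area(\Gamma)$. Since $|A_Y|^2=2-2K_\Gamma$,
Gauss--Bonnet turns this into \eqref{eq:link}.
\end{proof}

\section{Finite index and total curvature}

We use two classical results on minimal immersions of $\Sph^2$ into unit
spheres. In $\Sph^3$ they are totally geodesic \cite{Almgren}. In any dimension,
those which are not totally geodesic have area at least $12\pi$ \cite{Calabi}.
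We also use the Cwikel--Lieb--Rozenblum bound, which follows from the Sobolev
inequality in \eqref{eq:MS} by \cite[Theorem~2.1]{FLS}: for $V\geq0$,
\begin{equation}\label{eq:CLR}
 \ind(-\Delta-V)\leq C\int_MV^{3/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:CLR}, iii) implies ii), and ii) contains i). Assume i), and apply
Theorem~\ref{thm:ends}. As $\delta>1/8$, inequality \eqref{eq:link} shows that
every limiting link is a sphere, with
\[
 \Area(\Gamma)\leq\frac{32\pi\delta}{8\delta-1}.
\]
If $\delta>3/16$, the right side is less than $12\pi$. So the link is totally
geodesic, by Calabi's theorem when $N\geq5$ and by Almgren's when $N=4$. This
holds for every end and every sequence of radii. Therefore $r|A|\to0$, and each
end has density one at infinity. If there is only one end, the monotonicity
formula centered at a point of $X(M)$ shows that $X(M)$ is a plane.

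It remains to improve the rate of decay. Simons' identity \cite{Simons} gives
$\Delta|A|^2\geq2|\nabla A|^2-C|A|^4$. The refined Kato inequality
$|\nabla A|^2\geq\frac53|\nabla|A||^2$ holds in any codimension, as one sees by
applying it to each normal component and using Cauchy--Schwarz. Hence
$f=|A|^{1/2}$ satisfies $\Delta f\geq-C|A|^2f$ where it is positive. For large
$R$ it follows that
\[
 \Delta f>-\frac3{16r^2}f\qquad\text{on }\{r\geq R,\ f>0\}.
\]
On the other hand,
\begin{equation}\label{eq:barrier}
 \Delta r^{-\alpha}\leq-\alpha(1-\alpha)r^{-\alpha-2}\qquad(0<\alpha<1).
\end{equation}
Choose $C_1$ so that $f\leq C_1r^{-3/4}$ on $\{r=R\}$. For $\theta>0$ the
function $\psi=C_1r^{-3/4}+\theta r^{-1/4}$ satisfies
$\Delta\psi\leq-\frac3{16}r^{-2}\psi$. The quotient $f/\psi$ tends to zero at
infinity and has no positive interior maximum in $\{r>R\}$, so it is at most
one. Letting $\theta\to0$ gives $|A|\leq C_1^2r^{-3/2}$. Together with cubic
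volume growth this proves iii).
\end{proof}

When $N=4$ and cubic volume growth is assumed, this proof uses only
$\delta>1/8$.

We turn to the range $\delta>1/3$. The idea of controlling topology through
harmonic forms and stability goes back to \cite{CSZ,LW}. The exponent $1/2$
below is the one used for the ends of hypersurfaces in \cite{CZ}, and the
localization is modeled on \cite[Lemma~3.1]{Ran}.

\begin{lemma}\label{lem:cohomology}
Let $X$ be complete, with bounded second fundamental form, and let
$\delta>1/3$. If $X$ is $\delta$-stable outside a compact set, then
$b_2(M)<\infty$. If $X$ is $\delta$-stable, then $b_2(M)=0$.
\end{lemma}

\begin{proof}
Fix $p\in M$. The positive function $\psi=(|X-X(p)|^2+R^2)^{-1/2}$ satisfies
$-\Delta\psi\geq3R^2\psi^5$. So $M$ has a minimal positive Green function $G$,
and $3R^2\int G(p,\cdot)\psi^5\leq\psi(p)=1/R$. In particular,
\begin{equation}\label{eq:green}
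 \int_{B_R(p)}G(p,\cdot)\leq CR^2 .
\end{equation}

By Poincar\'e duality, $b_2(M)=\dim H^1_c(M;\R)$. Choose a vector space of
smooth, compactly supported, closed one-forms which maps isomorphically onto
$H_c^1(M;\R)$. For $\alpha$ in this space put
\[
 v=\int_MG(\cdot,y)\diver\alpha(y)\,dy,\qquad\omega=\alpha+dv .
\]
Then $\omega$ is closed and coclosed. By Harnack's inequality,
$|v|\leq CG(p,\cdot)$ outside a compact set. The Ricci curvature is bounded
below, so the Cheng--Yau estimate \cite{CY} gives $|dv|\leq CG(p,\cdot)$ outside
a larger compact set. Thus
\begin{equation}\label{eq:growth}
 \int_{B_R(p)}|\omega|\leq C_\alpha R^2\qquad(R\geq1).
\end{equation}

The linear map $\alpha\mapsto\omega$ is injective. Indeed, if $\omega=0$, then
$v$ is locally constant outside a compact smooth domain. Each unbounded
component of the complement meets $B_R(p)$ in volume at least $cR^3$ for large
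$R$, by \eqref{eq:MS}. In view of \eqref{eq:green}, $v$ vanishes on it. So $v$
has compact support, $[\alpha]=0$, and $\alpha=0$.

In any codimension $\Ric\geq-\frac23|A|^2$. Bochner's formula and the refined
Kato inequality give
$\Delta|\omega|^2\geq3|\nabla|\omega||^2-\frac43|A|^2|\omega|^2$. For
$\epsilon>0$ the smooth function $f=(|\omega|^2+\epsilon)^{1/4}$ therefore
satisfies $\Delta f\geq-\frac13|A|^2f$. If $\phi$ is Lipschitz with compact
support in the stable region, then
\[
 \int|\nabla(\phi f)|^2\leq\frac13\int|A|^2\phi^2f^2+\int f^2|\nabla\phi|^2
 \leq\frac1{3\delta}\int|\nabla(\phi f)|^2+\int f^2|\nabla\phi|^2 .
\]
Absorb the first term on the right, apply the Sobolev inequality, and let
$\epsilon\to0$. This yields
\[
 \|\phi^2\omega\|_{L^3}\leq C\int|\omega||\nabla\phi|^2 .
\]
By \eqref{eq:growth}, a logarithmic cutoff between the radii $R$ and $R^2$
contributes only $O(1/\log R)$ to the right side. The inequality thus extends to
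functions $\phi$ equal to one near infinity.

If $X$ is $\delta$-stable, we take $\phi\equiv1$ and obtain $\omega=0$. In
general we obtain $\|\omega\|_{L^3(M)}\leq C\|\omega\|_{L^3(K)}$, with $C$ and
the compact set $K$ independent of $\omega$. By interior elliptic estimates,
restriction to $K$ is a compact operator on closed and coclosed forms in
$L^3(M)$. Hence these forms $\omega$ span a finite-dimensional space.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Suppose that the estimate fails along a sequence $M_j$. The standard
point-picking argument, as in \cite[Section~2]{Ran}, gives rescalings which
converge smoothly, in the pointed sense, to a complete oriented $\delta$-stable
minimal immersion of some $M_\infty$ with $|A|\leq2$ and $A\not\equiv0$. By
Theorem~\ref{thm:main} it is enough to show that $b_2(M_\infty)=0$. For
$\delta>1/3$ this is Lemma~\ref{lem:cohomology}.

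Suppose instead that $b_2(M_j)=0$. The group $H_2(M_\infty;\R)$ is spanned by
closed connected oriented embedded surfaces. Let $\Sigma$ be one of them. Its
copy $\Sigma_j$ in the rescaled $M_j$ is null-homologous, and so bounds a
compact domain $D_j$. The first inequality in \eqref{eq:MS} bounds $\Vol(D_j)$
uniformly. The last one then bounds the distance from any point of $D_j$ to
$\Sigma_j$. For large $j$, therefore, $D_j$ lies in the part of $M_j$ which the
convergence identifies with a domain of $M_\infty$. Thus $\Sigma$ bounds in
$M_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
If $X$ is $\delta$-stable, let $R\to\infty$ in Corollary~\ref{cor:local}. If
$\ind_\delta(M)<\infty$, the same corollary, applied outside a compact set,
shows that $|A|$ is bounded. Lemma~\ref{lem:cohomology} then gives
$b_2(M)<\infty$, and Theorem~\ref{thm:main} gives finite total curvature. The
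converse is \eqref{eq:CLR}.
\end{proof}

We end with the examples announced in the introduction. The case $\alpha=1/2$ of
\eqref{eq:barrier} gives the Hardy inequality
$\int f^2/(4r^2)\leq\int|\nabla f|^2$. Suppose that $r^2|A|^2\to a>0$ at
infinity and that $\delta<1/(4a)$. For some $\theta>0$ and some compact set $K$
we then have
\[
 Q_\delta(f)\geq\theta\int_M|\nabla f|^2-\delta\int_K|A|^2f^2,
\]
and $\ind_\delta(M)<\infty$ by \eqref{eq:CLR}.

Let $Y:\Sph^2\to\Sph^4$ be the Veronese minimal immersion, for which $K=1/3$ and
$|A_Y|^2=4/3$. Let $(\varrho(t),\zeta(t))$ be the unit-speed profile curve of the
three-dimensional catenoid, normalized by $\varrho^2\zeta'=1$, and define
\[
 X:\R\times\Sph^2\to\R^5\times\R,\qquad
 X(t,y)=\bigl(\varrho(t)Y(y),\zeta(t)\bigr).
\]
The induced metric $dt^2+\varrho^2g_Y$ is complete. Since $\Delta_YY=-2Y$, the
equation $\Delta X=0$ reduces to the equations of the catenoid, so $X$ is
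minimal. The function $\zeta$ is bounded, and
\[
 |A|^2=\frac4{3\varrho^2}+\frac6{\varrho^6}.
\]
Thus $b_2=1$, $a=4/3$, and $\int|A|^3=\infty$, while $\ind_\delta<\infty$ for
every $\delta<3/16$.

In $\R^4$, Alencar \cite{Alencar} constructed a complete minimal
$\Sph^1\times\R^2$, invariant under $SO(2)\times SO(2)$ and asymptotic to the
cone over the Clifford torus. It has cubic volume growth, infinite total
curvature, and $a=2$. Its $\delta$-index is therefore finite for every
$\delta<1/8$.

\begin{thebibliography}{99}

\bibitem{Alencar}
H. Alencar, \emph{Minimal hypersurfaces of $\R^{2m}$ invariant by
$SO(m)\times SO(m)$}, Trans. Amer. Math. Soc. \textbf{337} (1993), 129--141.

\bibitem{Allard}
W. K. Allard, \emph{On the first variation of a varifold},
Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{Almgren}
F. J. Almgren, Jr., \emph{Some interior regularity theorems for minimal surfaces
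and an extension of Bernstein's theorem},
Ann. of Math. (2) \textbf{84} (1966), 277--292.

\bibitem{AM}
S. Aryan and A. D. McWeeney, \emph{Topological half-space theorems for minimal
hypersurfaces in $\R^4$}, preprint (2026), arXiv:2607.05755.

\bibitem{Breuning}
P. Breuning, \emph{Immersions with bounded second fundamental form},
J. Geom. Anal. \textbf{25} (2015), 1344--1386.

\bibitem{Calabi}
E. Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres},
J. Differential Geom. \textbf{1} (1967), 111--125.

\bibitem{CSZ}
H.-D. Cao, Y. Shen, and S. Zhu, \emph{The structure of stable minimal
hypersurfaces in $\R^{n+1}$}, Math. Res. Lett. \textbf{4} (1997), 637--644.

\bibitem{CY}
S.-Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds
and their geometric applications},
Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem{CZ}
X. Cheng and D. Zhou, \emph{Manifolds with weighted Poincar\'e inequality and
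uniqueness of minimal hypersurfaces},
Comm. Anal. Geom. \textbf{17} (2009), 139--154.

\bibitem{CLA}
O. Chodosh and C. Li, \emph{Stable anisotropic minimal hypersurfaces in $\R^4$},
Forum Math. Pi \textbf{11} (2023), e3.

\bibitem{CLsoap}
O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of
manifolds with positive scalar curvature},
Ann. of Math. (2) \textbf{199} (2024), 707--740.

\bibitem{CL}
O. Chodosh and C. Li, \emph{Stable minimal hypersurfaces in $\R^4$},
Acta Math. \textbf{233} (2024), 1--31.

\bibitem{CLMS}
O. Chodosh, C. Li, P. Minter, and D. Stryker, \emph{Stable minimal hypersurfaces
in $\R^5$}, Ann. of Math. (2) \textbf{204} (2026), 423--453.

\bibitem{CS}
H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface
into a three-dimensional manifold of positive Ricci curvature},
Invent. Math. \textbf{81} (1985), 387--394.

\bibitem{FCS}
D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal
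surfaces in $3$-manifolds of non-negative scalar curvature},
Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{FS}
E. Florit-Simon, \emph{Equivalence of intrinsic and extrinsic area bounds for
minimal surfaces}, preprint (2026), arXiv:2605.06468.

\bibitem{FLS}
R. L. Frank, E. H. Lieb, and R. Seiringer, \emph{Equivalence of Sobolev
inequalities and Lieb--Thirring inequalities}, in XVIth International Congress
on Mathematical Physics, World Scientific, 2010, 523--535.

\bibitem{HKKZ}
S. Hirsch, D. Kazaras, M. Khuri, and Y. Zhang, \emph{Spectral torical band
inequalities and generalizations of the Schoen--Yau black hole existence
theorem}, Int. Math. Res. Not. IMRN (2024), 3139--3175.

\bibitem{HLW}
H. Hong, H. Li, and G. Wang, \emph{On $\delta$-stable minimal hypersurfaces in
$\R^{n+1}$}, preprint (2024), arXiv:2407.03222.

\bibitem{HLW7}
H. Hong, H. Li, and G. Wang, \emph{The stable Bernstein theorem in $\R^7$},
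preprint (2026), arXiv:2609.15720.

\bibitem{Kawai}
S. Kawai, \emph{Operator $\Delta-aK$ on surfaces},
Hokkaido Math. J. \textbf{17} (1988), 147--150.

\bibitem{Li}
Caiyan Li, \emph{Rigidity, regularity and compactness of special Lagrangian
submanifolds under Simons stability}, preprint (2026), arXiv:2611.08562.

\bibitem{LW}
P. Li and J. Wang, \emph{Minimal hypersurfaces with finite index},
Math. Res. Lett. \textbf{9} (2002), 95--103.

\bibitem{Mazet}
L. Mazet, \emph{Stable minimal hypersurfaces in $\R^6$},
preprint (2024), arXiv:2405.14676.

\bibitem{MS}
J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on
generalized submanifolds of $\R^n$},
Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{Ran}
M. Ranieri, \emph{Minimal hypersurfaces of finite $\delta$-index in $\R^4$ and
$\R^5$}, preprint (2026), arXiv:2609.14317.

\bibitem{Simons}
J. Simons, \emph{Minimal varieties in Riemannian manifolds},
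Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{TZ}
L.-F. Tam and D. Zhou, \emph{Stability properties for the higher dimensional
catenoid in $\R^{n+1}$}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3451--3461.

\bibitem{Wang}
Q. Wang, \emph{On minimal submanifolds in an Euclidean space},
Math. Nachr. \textbf{261/262} (2003), 176--180.

\bibitem{Xu}
K. Xu, \emph{Dimension constraints in some problems involving intermediate
curvature}, Trans. Amer. Math. Soc. \textbf{378} (2025), 2091--2112.

\end{thebibliography}
\end{document}
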